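# A short proof that modules with a Polish cover form the left heart of Polish modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupini proved that abelian groups with a Polish cover, with Borel-definable homomorphisms, form an abelian category, and that this category is the left heart of the category of abelian Polish groups. The known proofs rest on Solecki's dichotomy for coset equivalence relations or on Brown's theorem on Borel extensions of Polish groups. We give a proof that uses neither. A one-line formula turns any Borel lift into an approximately additive one, and this gives an explicit Polish topology on the graph. The versions for modules and for subcategories are proved at the same time.

## 1. Introduction

### The theorem

Let $R$ be a Polish ring or a Polish group. A *Polish $R$-module* is an abelian Polish group with a jointly continuous $R$-module structure. If $R$ is a group, this means an action by automorphisms. Let $\mathcal A_R$ be the category of Polish $R$-modules and continuous homomorphisms. The ring $R=\mathbb Z$ gives the abelian Polish groups.

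A submodule $N$ of $X\in\mathcal A_R$ is *Polishable* if it has a Polish module topology for which the inclusion is continuous. The pair $(X,N)$, written $X/N$, is a *module with a Polish cover*. A homomorphism $\varphi:X/N\to Y/M$ is *Borel-definable* if it has a Borel *lift*, that is, a Borel map $f:X\to Y$ with $\varphi(x+N)=f(x)+M$. This defines a category $\mathcal M_R$, and $X\mapsto X/0$ is a functor $\mathcal A_R\to\mathcal M_R$. The *lifted graph* of $\varphi$ is
$$\Gamma_\varphi=\{(x,y)\in X\times Y:\ \varphi(x+N)=y+M\}.$$

Call a full subcategory $\mathcal B\subseteq\mathcal A_R$ *admissible* if it contains $0$ and is closed under isomorphisms, finite products, and kernels and cokernels of its morphisms. These are the "strictly full quasi-abelian subcategories" of [L1]. Call $\mathcal B$ *thick* if it is also closed under extensions.

A *$\mathcal B$-submodule* of $X\in\mathcal B$ is a Polishable submodule that, with its Polish topology, belongs to $\mathcal B$. The objects of $\mathcal M_{\mathcal B}$ are the $X/N$ with $X\in\mathcal B$ and $N$ a $\mathcal B$-submodule. Its morphisms are the homomorphisms whose lifted graph is a $\mathcal B$-submodule.

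We write $\mathrm{LH}$ for the left heart of a quasi-abelian category [Sch]. An additive functor is *exact* if it preserves kernel–cokernel pairs.

**Theorem** (Lupini [L1, §6]).

**(a)** *The category $\mathcal A_R$ is quasi-abelian and $\mathcal M_R$ is abelian. The functor $\mathcal A_R\to\mathcal M_R$ is fully faithful and exact, preserves countable limits, and extends to an equivalence $\mathrm{LH}(\mathcal A_R)\simeq\mathcal M_R$.*

**(b)** *If $\mathcal B$ is admissible, then $\mathcal B$ is quasi-abelian and $\mathcal M_{\mathcal B}$ is an abelian subcategory of $\mathcal M_R$. The functor $\mathcal B\to\mathcal M_{\mathcal B}$ is fully faithful and exact, preserves finite limits, and extends to an equivalence $\mathrm{LH}(\mathcal B)\simeq\mathcal M_{\mathcal B}$. If $\mathcal B$ is closed under countable products, then $\mathcal M_{\mathcal B}$ has countable limits, and both functors $\mathcal B\to\mathcal M_{\mathcal B}\to\mathcal M_R$ preserve countable limits.*

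**(c)** *If $\mathcal B$ is thick, the morphisms of $\mathcal M_{\mathcal B}$ are exactly the Borel-definable homomorphisms.*

In particular, $\mathcal M_R$ has the universal property of the left heart [Sch, Prop. 1.2.34]. A functor from $\mathcal A_R$ to an abelian category is exact and finitely continuous if and only if it extends to an exact functor on $\mathcal M_R$, and the extension is unique up to isomorphism.

### Earlier proofs

The difficulty is to show that subgroups attached to a Borel-definable homomorphism, such as its kernel, image and graph, are Polishable. I know of two earlier routes.

1. The original proof [L1] uses Solecki's theorem [So] that a Borel subgroup of an abelian Polish group is Polishable unless $E_1$ Borel reduces to its coset relation. It combines this with the Kechris–Louveau theorem [KL] on $E_1$ and idealistic equivalence relations, and with a selection theorem of Kechris and Macdonald [KM].

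2. In 2026, Lupini [L2] extended the theorem to non-abelian groups. He replaced Solecki's theorem with Brown's theorem [Br] that extensions of Polish groups given by Borel cocycles are Polishable. This is the most direct earlier route known to me. It moves the difficulty into Brown's theorem, which belongs to his classification of extensions by measurable cohomology.

### What is new

The contribution is a direct proof of the key step, Proposition 2, whose statement is known from [L1] and also follows from [Br]. We replace a Borel lift $f$ by
$$g(x)=f(t_x+x)-f(t_x),$$
where $t_x$ is a generic point that tends to a fixed generic point as $x\to0$. One telescoping identity shows that $g$ is approximately additive. The Polish topology of the graph can then be written down.

The argument uses no Polishability theorem, no theory of Borel equivalence relations and no cohomology theory. Its only inputs are the textbook facts in Section 2 and, as in [L1], Schneiders's general criterion for recognizing a left heart.

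Several ideas are borrowed.

- Baire category methods for cocycles go back to Brown, who credits a suggestion of Wigner. Translating a convergent sequence by a generic element is Banach's classical device.
- Differences $f(t+x)-f(t)$ with a *fixed* $t$ are used in [L1, §5], following [BLP], to obtain approximately additive lifts; see also [L2, §5]. In [L1] this takes an infinite recursion and extra hypotheses on $f$ and $M$. We need regularity only at $0$, so we can let $t$ depend on $x$. This removes both the recursion and the hypotheses.
- Topologizing an extension by an approximately additive map is the twisted-sum construction; see [Ca].
- Section 4 is the usual calculus of additive relations, and streamlines [L1, §6].

My account of [Br] relies on its abstract and on [L2], and I claim no priority for individual steps that may have counterparts there.

## 2. Standard facts

Besides the Baire category theorem, we use the following.

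**(F1)** A Borel map between Polish spaces has a continuous restriction to some comeager set [K, 8.38].

**(F2)** (Kuratowski–Ulam.) If $X$ is Polish and $D\subseteq X\times X$ is comeager, then $D_u=\{v:(u,v)\in D\}$ is comeager for comeager many $u$ [K, 8.41].

**(F3)** (Lusin–Souslin.) A continuous injection between Polish spaces sends Borel sets to Borel sets [K, 15.1]. Hence a Borel map with values in a Polishable subgroup $M$ is Borel for the Polish topology of $M$.

**(F4)** Borel homomorphisms between Polish groups are continuous [K, 9.10]. By (F3), continuous bijective homomorphisms are therefore homeomorphisms, and the Polish topology of a Polishable subgroup is unique.

**(F5)** The quotient of an abelian Polish group by a closed subgroup is Polish. A continuous surjective homomorphism of Polish groups has a Borel right inverse [BK, §1.2], [K, 12.17].

**(F6)** A first countable Hausdorff abelian topological group has a compatible invariant metric. If the group is Polish, every such metric is complete [BK, §§1.1–1.2]. We write $|x|$ for the distance from $x$ to $0$ in such a metric.

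**(S)** Let $J:\mathcal B\to\mathcal M$ be a fully faithful functor from a quasi-abelian category to an abelian one. Suppose its essential image is closed under subobjects, and every object of $\mathcal M$ is a quotient of some $JX$. Then $J$ extends to an equivalence $\mathrm{LH}(\mathcal B)\simeq\mathcal M$ [Sch, Prop. 1.2.36].

Convergence "in $M$" always refers to the Polish topology of $M$.

## 3. The graph is Polishable

**Lemma 1.** *Let $X,Y$ be abelian Polish groups and $M\subseteq Y$ a Polishable subgroup. Let $f:X\to Y$ be a Borel map such that*
$$c(u,v):=f(u)+f(v)-f(u+v)\in M\qquad(u,v\in X).$$
*Then there is a map $g:X\to Y$, with $g(0)=0$ and $g(x)-f(x)\in M$ for all $x$, such that whenever $x_n,y_n\to0$,*
$$g(x_n)\to0\ \text{ in }Y,\qquad g(x_n)+g(y_n)-g(x_n+y_n)\to0\ \text{ in }M.$$

*Proof.* By (F1) and (F3), there is a comeager $D\subseteq X\times X$ such that $c|_D:D\to M$ is continuous. By (F1) and (F2), there is a comeager $C\subseteq X$ such that $f|_C$ is continuous and $D_u$ is comeager for every $u\in C$.

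Fix $a\in C$ and put $t_0=a$. For $x\ne0$ the set $C\cap(C-x)$ is dense, so we can choose $t_x$ with
$$t_x\in C,\qquad t_x+x\in C,\qquad |t_x-a|\le|x|.$$
The choice need not be measurable. Define
$$g(x)=f(t_x+x)-f(t_x).$$
Then $g(0)=0$ and $g(x)-f(x)=-c(t_x,x)\in M$. If $x_n\to0$, then $g(x_n)\to f(a)-f(a)=0$ in $Y$.

For $v\in X$ put $r(x,v)=c(t_x+x,v)-c(t_x,v+x)$. Expanding $c$ gives
$$r(x,v)=g(x)+f(v)-f(v+x).$$
Hence, for **every** $v\in X$,
$$g(x)+g(y)-g(x+y)=r(x,v+y)+r(y,v)-r(x+y,v).\tag{1}$$

Substitute sequences $x_n,y_n\to0$ in (1). The right side consists of six values of $c$, three with each sign. Each has the form $c(u_n,v+w_n)$, where $u_n$ and $w_n$ do not depend on $v$, and
$$u_n\in C,\qquad u_n\to a,\qquad w_n\to0.$$
Choose $v$ in $D_a$ and in all of the countably many comeager sets $D_{u_n}-w_n$ that arise. By continuity of $c|_D$, each of the six values converges in $M$ to $c(a,v)$. So the right side of (1) converges to $0$ in $M$. ∎

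**Proposition 2.** *A homomorphism $\varphi:X/N\to Y/M$ of abelian groups with a Polish cover is Borel-definable if and only if $\Gamma=\Gamma_\varphi$ is a Polishable subgroup of $X\times Y$.*

*Proof.* Let $\pi:\Gamma\to X$ be the projection. It is surjective, and we identify its kernel $0\times M$ with $M$. If $\Gamma$ is Polishable, then $\pi$ has a Borel right inverse by (F5). The second coordinate of this right inverse is a Borel lift of $\varphi$.

Conversely, apply Lemma 1 to a Borel lift of $\varphi$, and put $s(x)=(x,g(x))\in\Gamma$. Every element of $\Gamma$ is uniquely of the form $s(x)+m$ with $x\in X$ and $m\in M$. Using the metrics of $X$ and $M$, set
$$W_k=\{s(x)+m:\ |x|+|m|<1/k\}.$$

*Topology.* We have
$$(s(x)+m)-(s(x')+m')=s(x-x')+\big[m-m'+g(x)-g(x')-g(x-x')\big].$$
By Lemma 1, the bracket tends to $0$ in $M$ as $x,x',m,m'\to0$. So for each $k$ there is $l$ with $W_l-W_l\subseteq W_k$. Also $\bigcap_kW_k=\{0\}$. The $W_k$ therefore form a neighbourhood base at $0$ for a Hausdorff group topology on $\Gamma$, which has an invariant metric by (F6).

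By construction, $s$ is continuous at $0$, and the topology induced on $M$ is its Polish topology. Since $g:X\to Y$ is continuous at $0$, the inclusion $\Gamma\to X\times Y$ is continuous. In particular, $\pi$ is continuous.

*Completeness.* Let $(e_n)$ be Cauchy in $\Gamma$. Then $x_n=\pi(e_n)$ is Cauchy, so it converges to some $x$. Subtracting $s(x)$ from every $e_n$, we may assume $x=0$. Then $s(x_n)\to0$. So $e_n-s(x_n)$ is a Cauchy sequence in $M$, and has a limit $m$. Thus $e_n\to m$.

*Separability.* Let $Q\subseteq X$ be countable and dense. The set $\pi^{-1}(Q)$ is a countable union of cosets of $M$, so it is separable. It is also dense. Indeed, given $e\in\Gamma$, take $q_n\in Q$ with $q_n\to\pi(e)$. Then $e+s(q_n-\pi(e))$ lies in $\pi^{-1}(Q)$ and tends to $e$. ∎

The next lemma extends Proposition 2 to modules. It is not needed for abelian groups.

**Lemma 3.** *If a submodule $E$ of a Polish $R$-module is Polishable as a group, then it is Polishable as a module.*

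*Proof.* Give $E$ its Polish group topology. The action $R\times E\to E$ is Borel by (F3). So each element of $R$ acts continuously by (F4), and the action has a continuous restriction to a comeager set $D$ by (F1).

Write $p*r$ for $p+r$ if $R$ is a ring, and for $pr$ if $R$ is a group. Let $(r_n,e_n)\to(r_\infty,e_\infty)$. By the Baire category theorem there is $(p,v)\in R\times E$ such that $(p*r_n,e_n+v)$ and $(p*r_n,v)$ lie in $D$ for all $n\le\infty$. Then
$$(p*r_n)e_n=(p*r_n)(e_n+v)-(p*r_n)v\ \longrightarrow\ (p*r_\infty)e_\infty.$$
In the ring case, subtract $pe_n\to pe_\infty$. In the group case, apply $p^{-1}$. Either way, $r_ne_n\to r_\infty e_\infty$. ∎

## 4. Proof of the theorem

Let $\mathcal B$ be admissible. Steps 1–5 prove (b), and Step 6 deduces (a) and (c).

**Step 1: $\mathcal B$ is quasi-abelian.** Kernels in $\mathcal A_R$, and hence in $\mathcal B$, are the usual ones. Cokernels are quotients by the closure of the image. By (F4), a morphism is a kernel exactly when it is injective with closed image, and a cokernel exactly when it is surjective. Surjections are stable under pullback.

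For pushouts of kernels, let $A\subseteq X$ be closed and let $u:A\to Y$ be a morphism. Then $\Delta=\{(a,-u(a)):a\in A\}$ is closed in $X\times Y$, so the pushout is $(X\times Y)/\Delta$. The module $Y$ injects into it. The image is closed, being the kernel of the map to the topological quotient $X/A$.

**Step 2: a closure rule.** The $\mathcal B$-submodules are exactly the images of morphisms $u:A\to X$ of $\mathcal B$, since $A/\ker u\in\mathcal B$. So they are closed under finite products and under images by morphisms of $\mathcal B$.

They are also closed under preimages. For $u:X\to Y$ in $\mathcal B$ and a $\mathcal B$-submodule $S\subseteq Y$, the set $u^{-1}(S)$ is the projection to $X$ of the kernel of
$$X\times S\to Y,\qquad(x,z)\mapsto u(x)-z.$$

Combining these operations gives the following rule.

> $(*)$ If $X,Z\in\mathcal B$, the $u_i$ are morphisms of $\mathcal B$, and the $S_i$ are $\mathcal B$-submodules, then
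> $$\{x\in X:\ \exists z\in Z\ \ u_1(x,z)\in S_1,\ \dots,\ u_k(x,z)\in S_k\}$$
> is a $\mathcal B$-submodule of $X$.

**Step 3: $\mathcal M_{\mathcal B}$ is abelian.** A homomorphism $X/N\to Y/M$ induced by a morphism $u:X\to Y$ of $\mathcal B$ has lifted graph $\{(x,y):u(x)-y\in M\}$. By $(*)$ it is a morphism of $\mathcal M_{\mathcal B}$. For morphisms $\varphi,\varphi':X/N\to Y/M$ and $\psi:Y/M\to Z/L$, we have
$$\Gamma_{\psi\varphi}=\{(x,z):\exists y\ \ (x,y)\in\Gamma_\varphi,\ (y,z)\in\Gamma_\psi\},$$
$$\Gamma_{\varphi-\varphi'}=\{(x,y):\exists y'\ \ (x,y+y')\in\Gamma_\varphi,\ (x,y')\in\Gamma_{\varphi'}\}.$$
So, by $(*)$, $\mathcal M_{\mathcal B}$ is an additive category, with biproducts $(X\times Y)/(N\times M)$. By Proposition 2 it is a subcategory of $\mathcal M_R$.

Again by $(*)$, the sets
$$K=\{x:(x,0)\in\Gamma_\varphi\},\qquad I=\{y:\exists x\ (x,y)\in\Gamma_\varphi\}$$
are $\mathcal B$-submodules, and $N$ is a $\mathcal B$-submodule of $K$. Hence the algebraic kernel $K/N\to X/N$ and the algebraic cokernel $Y/M\to Y/I$ of $\varphi$ lie in $\mathcal M_{\mathcal B}$. They have the universal properties there:

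- If $\alpha:Z/L\to X/N$ is a morphism with $\varphi\alpha=0$, the lifted graph of the induced map $Z/L\to K/N$ is the preimage of $\Gamma_\alpha$ in $Z\times K$.
- If $\psi\varphi=0$, the induced map $Y/I\to Z/L$ has the same lifted graph as $\psi$.

Thus kernels and cokernels exist and are the algebraic ones. In particular, the canonical morphism $\operatorname{coim}\varphi\to\operatorname{im}\varphi$ is bijective. Every bijective morphism is an isomorphism, because the lifted graph of its inverse is obtained by swapping coordinates. So $\mathcal M_{\mathcal B}$ is abelian.

**Step 4: $\mathcal M_{\mathcal B}$ is the left heart.** Let $JX=X/0$. A morphism $JX\to JY$ is Borel by Proposition 2, hence continuous by (F4). So $J$ is fully faithful. It preserves finite products, kernels and short exact sequences, since these are the algebraic ones in both categories. Every $X/N$ is a quotient of $JX$.

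Let $X/N\to JY$ be monic, hence injective. The composite $X\to Y$ is a morphism of $\mathcal B$ with kernel $N$. So $N$ is closed, and the topological quotient $P$ of $X$ by $N$ belongs to $\mathcal B$. The quotient map induces a bijective morphism $X/N\to JP$, which is an isomorphism. Now (S) gives $\mathrm{LH}(\mathcal B)\simeq\mathcal M_{\mathcal B}$.

**Step 5: countable limits.** Suppose $\mathcal B$ is closed under countable products. Morphisms $\varphi_n:Z/L\to X_n/N_n$ induce a homomorphism $Z/L\to\prod X_n/\prod N_n$. Its lifted graph is the preimage of the $\mathcal B$-submodule $\prod\Gamma_{\varphi_n}$ under
$$Z\times\prod X_n\to\prod(Z\times X_n).$$
So $\prod X_n/\prod N_n$ is the product in $\mathcal M_{\mathcal B}$.

Countable limits are built from countable products and kernels. The formulas for these, and for cokernels, do not depend on $\mathcal B$. Hence $\mathcal M_{\mathcal B}$ has countable limits, and both functors $\mathcal B\to\mathcal M_{\mathcal B}\to\mathcal M_{\mathcal A_R}$ preserve countable limits. For the same reason, $\mathcal M_{\mathcal B}\to\mathcal M_{\mathcal A_R}$ is exact for every admissible $\mathcal B$. Proposition 2 and Lemma 3 say precisely that $\mathcal M_{\mathcal A_R}=\mathcal M_R$. This proves (b).

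**Step 6: parts (a) and (c).** Part (a) is the case $\mathcal B=\mathcal A_R$.

For (c), let $\varphi:X/N\to Y/M$ be a Borel-definable homomorphism between objects of $\mathcal M_{\mathcal B}$. By Proposition 2 and Lemma 3,
$$0\to M\to\Gamma_\varphi\to X\to0$$
is a short exact sequence in $\mathcal A_R$. If $\mathcal B$ is thick, then $\Gamma_\varphi\in\mathcal B$, so $\varphi$ is a morphism of $\mathcal M_{\mathcal B}$. ∎

## 5. The standard examples

For completeness, we check that part (c) applies to the classes named in the abstract of [L1]. Each is closed under finite products, closed submodules and Hausdorff quotients, so only extensions need attention. Let $A\subseteq E$ be a closed submodule with $A$ and $E/A$ in the class, and let $\pi:E\to E/A$ be the quotient map. All neighbourhoods below are neighbourhoods of $0$.

**Non-Archimedean groups and modules.** A group is non-Archimedean if it has a neighbourhood base of open subgroups. Given a neighbourhood $W$ in $E$, choose in turn:

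- an open subgroup $V$ of $A$ with $V\subseteq W$;
- an open neighbourhood $W'\subseteq W$ with $(W'-W'-W')\cap A\subseteq V$;
- an open subgroup $U\subseteq\pi(W')$ of $E/A$.

Put $T=W'\cap\pi^{-1}(U)$. For $w_1,w_2\in T$ there is $w_3\in T$ with $\pi(w_3)=\pi(w_1-w_2)$, and then $w_1-w_2-w_3\in V$. So $T+V$ is an open subgroup contained in $W+W$, and $E$ is non-Archimedean.

Over a ring with a neighbourhood base of open subrings, [L1] asks that every neighbourhood contain an open $O$-submodule for some open subring $O$. This follows automatically. Given an open subgroup $H$, choose $O$ and a neighbourhood $W$ with $OW\subseteq H$. Then $\{x\in H:Ox\subseteq H\}$ is an open $O$-submodule.

**Locally compact groups and modules.** Local compactness passes to extensions [HR, 5.25]. By van Dantzig's theorem, the totally disconnected locally compact groups are those that are both locally compact and non-Archimedean.

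**Locally bounded spaces over a Polish field $R$.** A set $B$ is bounded if for every neighbourhood $U$ there is a neighbourhood $O$ in $R$ with $OB\subseteq U$. If $R$ is discrete, every set is bounded.

Otherwise choose neighbourhoods $W,B$ in $E$ and $O$ in $R$ such that $W\cap A$ and $\pi(B)$ are bounded and $OB-B\subseteq W$. Given a neighbourhood $U$ in $E$, choose neighbourhoods $U'\subseteq B$ and $O'\subseteq R$ with $O'U'+O'(W\cap A)\subseteq U$. Then choose $0\ne\lambda\in O$ with $\lambda\pi(B)\subseteq\pi(U')$. It follows that $\lambda B\subseteq U'+(W\cap A)$, so $(O'\lambda)B\subseteq U$. Thus $B$ is bounded.

**Fréchet and Banach spaces.** Let $R$ be a separable complete field with a nontrivial non-Archimedean absolute value, and let $O$ be its valuation ring. For an open subgroup $H$ of a Polish $R$-vector space, there are $\lambda\neq0$ and a neighbourhood $W$ with $O(\lambda W)=(\lambda O)W\subseteq H$. As above, $H$ contains an open $O$-submodule.

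So the separable Fréchet spaces are exactly the Polish vector spaces with non-Archimedean additive group. The separable Banach spaces are the locally bounded ones among them [PS, Thm. 3.6.2]. Both classes are therefore thick.

The remaining examples in [L1, §6.3] are classes of locally compact groups and modules whose thickness is drawn there from earlier literature. Part (c) applies to them unchanged.
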